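\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\AAA}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Universality via an area form]{Renormalization in the H\'enon family:\\
universality via an area form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Carvalho, Lyubich and Martens proved that the renormalizations of a strongly dissipative, infinitely renormalizable H\'enon-like map have a universal shape, governed by the average Jacobian and a single function $a(x)$. A short proof of this theorem is given. With respect to a suitable universal area form, the logarithmic Jacobians of successive renormalizations obey a linear recursion that doubles the mean value and contracts the Lipschitz constant. Only the renormalization theory of unimodal maps is assumed. Non-rigidity of the Cantor attractor is then deduced from a scalar recursion.
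\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The universal scaling laws of period doubling, found by Feigenbaum \cite{F} and by Coullet and Tresser \cite{CT}, are explained in dimension one by the hyperbolic fixed point $f_*$ of the renormalization operator \cite{La,S,McM,L}. Collet, Eckmann and Koch \cite{CEK} showed that the same fixed point governs strongly dissipative maps in higher dimension. Gambaudo, van Strien and Tresser \cite{GST} constructed the Cantor attractors of such maps of the plane.

De Carvalho, Lyubich and Martens \cite{CLM} found a law with no one-dimensional counterpart. They defined a renormalization operator $R$ on H\'enon-like maps
$$
F(x,y)=(f(x)-\eps(x,y),\,x),
$$
with $f$ unimodal and $\eps$ small. Their main theorem \cite[Theorem 7.9]{CLM} says that for infinitely renormalizable $F$,
\begin{equation}\label{law}
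R^nF(x,y)=\bigl(f_n(x)-b^{2^n}a(x)\,y\,(1+O(\rho^n)),\ x\bigr).
\end{equation}
Here $f_n\to f_*$ exponentially, $b$ is the average Jacobian of $F$ over its attractor, $\rho<1$, and $a$ is a positive analytic function independent of $F$. They deduced that the attractor is not rigid \cite[Theorem 10.1]{CLM}.

The proof in \cite{CLM} compares $R^nF$ directly with $F^{2^n}$. It needs a distortion estimate along orbits of length $2^n$, and the asymptotics of the $n$-fold composition of coordinate changes that conjugates the two maps. The latter is the hard part. It involves a normal form for the composition, inductive bounds on its first and second derivatives, and a shuffling lemma for long compositions of interval maps. The law has since been extended to other combinatorics by Hazard \cite{H}, to higher dimension by Nam \cite{N}, and to semi-Siegel maps by Yang \cite{Y1}. As far as we know, these proofs also pass through the $n$-fold coordinate change.

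\medskip
In this paper we prove (\ref{law}) by comparing $R^{n+1}F$ with $R^nF$ (Theorem \ref{universality}), and none of those estimates is needed. The two maps are related by two contractions $\psi_v$ and $\psi_c$. There is a universal area form that the limiting $\psi_v$ multiplies by a constant. If $\ell_n$ is the logarithm of the Jacobian of $R^nF$ with respect to this form, the chain rule gives
$$
\ell_{n+1}=\ell_n\circ\psi_v+\ell_n\circ\psi_c+\text{(an exponentially small coboundary)}.
$$
Both contractions have rate less than $0.4$, so the Lipschitz constant of $\ell_n$ decays exponentially, while its mean value doubles at each step. Hence $\ell_n=2^n\log b+O(\rho^n)$. In the standard coordinates this is (\ref{law}).

That argument occupies \S\ref{sec-univ}. The sections before it prove what it uses: the convergence of the renormalizations (Theorem \ref{convergence}) and the construction of the attractor. No result of \cite{CLM} is assumed. The only outside input is the one-dimensional Theorem \ref{oneD}, on which \cite{CLM} relies as well. In \S\ref{sec-nonrigid} we also recover the non-rigidity theorem, with the same H\"older bound.

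\medskip
The operator $R$, the branches $\psi_v,\psi_c$, the coding of the attractor, the formula for $a$, and the test points in \S\ref{sec-nonrigid} all come from \cite{CLM}. So does the idea of treating the maps $f_n$ as an approximate orbit of the unimodal operator, which Yang \cite{Y2} has developed in a non-perturbative setting. The limiting branches come from the presentation function of $f_*$ (see \cite{BMT}), and sums over its branches were used in dimension one by Jiang, Morita and Sullivan \cite{JMS}. Our contribution is to derive (\ref{law}) from the recursion for $\ell_n$.

\section{General notation and terminology}

Let $I=[-1,1]$ and $B=I\times I$. For $s>0$, let $V(s)$ be the $s$-neighborhood of $I$ in $\C$, and let $W(s)=V(s)\times V(s)$. We give $\C^2$ the maximum norm, and $\Lip$ denotes the Lipschitz constant in this norm.

All holomorphic functions are real at real points, and a function and its analytic continuation are denoted by the same letter. The Banach space of bounded holomorphic functions on $V$ is $\AAA_V$, and $\|\cdot\|_V$ is the sup-norm.

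The letter $\rho$ stands for a universal constant in $(0.8,1)$. Constants implied by $O(\cdot)$ and $\asymp$ may depend on the map $F$, except in Lemma \ref{local}.

\section{H\'enon renormalization}

We recall the one-dimensional theory, define the two-dimensional operator, and check that the second reduces to the first as $\eps\to0$.

\subsection{Unimodal maps}\label{sec-oneD}
A \emph{unimodal map} is a real analytic map $f\colon I\to I$ with a single critical point $c$, where $f''(c)<0$, normalized by $f(c)=1$ and $f(1)=-1$. Put $c_k=f^k(c)$. The map is \emph{renormalizable} if $J=[c_2,c_4]$ is a non-degenerate interval with
\begin{equation}\label{ren1}
c\in J,\qquad f(J)\subset[c_4,1],\qquad f^2(J)\subset J.
\end{equation}
These conditions give $c_3>c$, since $c_3=c$ would force $c_4=1>c_3$. So $f$ is a decreasing diffeomorphism of $f(J)=[c_3,1]$ onto $J$. Let $t\colon I\to J$ be the decreasing affine bijection, and put
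$$
\RR f=t^{-1}\circ f^2\circ t,\qquad g=(f|f(J))^{-1}\circ t .
$$
We allow $J$ to touch $f(J)$, and $c$ to be an endpoint of $J$. Neither happens when $\RR f$ is again renormalizable, so ``infinitely renormalizable'' has its usual meaning.

The formula for $\RR f$, with $t(1)=c_2$ and $t(-1)=c_4$, also applies to nearby maps that are not normalized. Objects attached to the fixed point $f_*$ carry a star.

\begin{thm}[\cite{La,S,McM,L,FMP}]\label{oneD}
The operator $\RR$ has a fixed point $f_*$ with the following properties, where $V=V(r)$ and $r>0$ is any sufficiently small number.
\begin{enumerate}
\item[(U1)] $\si:=|t_*'|=0.3995\ldots$, $\ |f_*'|<2$ on $J_*$, and $|f_*'|>1$ on $f_*(J_*)$.
\item[(U2)] If $f$ is infinitely renormalizable, then $\RR^nf\in\AAA_V$ for large $n$, and $\RR^nf\to f_*$ in $\AAA_V$.
\item[(U3)] $\RR$ is analytic near $f_*$ in $\AAA_V$, and $f_*$ is a hyperbolic fixed point. The infinitely renormalizable maps close to $f_*$ lie on its local stable manifold.
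\end{enumerate}
\end{thm}

The bounds in (U1) can be read off Lanford's expansion \cite{La}, the extreme values being about $1.2$ and $2.1$. Part (U2) is the theorem of Sullivan and McMullen. For (U3) see \cite[\S 6]{L} and \cite[\S3]{FMP}.\footnote{The sources use various domains and affine normalizations. This is immaterial: $\RR$ is insensitive to affine conjugation, and a high iterate of $\RR$ carries a neighborhood of $f_*$ in $\AAA_V$ analytically into the spaces with larger domains. So the non-zero spectrum and the stable manifold do not depend on these choices.}

To keep track of complex domains, we say that $V(s')$ \emph{fits into} $V(s)$ for a renormalizable $f\in\AAA_{V(s)}$ if $f$ is univalent on some domain $D\subset V(s)$ such that
$$
t(\overline{V(s')})\subset V(s)\cap f(D),\qquad f(t(\overline{V(s')}))\subset D .
$$
Given $f$ and $s$, this holds for all small $s'$.

We now fix $r$ so small that the bounds in (U1) hold on the $2r$-neighborhoods of $J_*$ and $f_*(J_*)$, and $f_*$ is univalent on the second of them. Put $V=V(r)$ and $W=W(r)$. Taking for $D$ the $0.96s$-neighborhood of $f(J)$, we see that
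\begin{equation}\label{growth}
V(6s/5)\text{ fits into }V(s)\quad\text{for all }s\le r\text{ and all renormalizable }f\text{ close to }f_*\text{ in }\AAA_V.
\end{equation}

\subsection{The H\'enon renormalization operator}
A \emph{H\'enon-like map} is a real analytic map $F(x,y)=(\phi(x,y),x)$ defined near $B$. We write
$$
j=\det DF=-\di_y\phi,\qquad H(x,y)=(\phi(x,y),y).
$$

\begin{defn}
The map $F$ is \emph{renormalizable} if there is a non-degenerate interval $J=[p,q]\subset I$ with the following properties.
\begin{enumerate}
\item[(R1)] $\di_x\phi$ vanishes somewhere in $J\times I$. On this rectangle $H$ has an inverse branch $H^{-1}(x,y)=(\eta(x,y),y)$, whose image meets $B$ and lies in the strip $q<x<2$.
\item[(R2)] $F^2$ maps this image into itself. Thus $G=H\circ F^2\circ H^{-1}$ preserves $J\times I$, and $G(x,y)=(\gamma(x,y),x)$ with $\gamma(x,y)=\phi(\phi(x,\eta(x,y)),x)$.
\item[(R3)] $p=\min_{J\times I}\gamma$ and $q=\max_{y\in I}\gamma(p,y)$.
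\end{enumerate}
Its \emph{renormalization} is $RF=\La\circ G\circ\La^{-1}$, where $\La^{-1}(x,y)=(tx,ty)$ and $t\colon I\to J$ is the decreasing affine bijection.
\end{defn}

This is the operator of \cite[\S3.5]{CLM} with its conditions written out. Condition (R3), the analogue of $J=[c_2,c_4]$, expresses that $J$ is the smallest invariant interval around the critical point. By Brouwer's theorem $G$ has a fixed point, so a renormalizable map has an orbit of period exactly two in $[-2,2]^2$.

Write $RF=F_1=(\phi_1,x)$. The \emph{branches} of $F$ are $\psi_v=H^{-1}\circ\La^{-1}$ and $\psi_c=F\circ\psi_v$. Define $u=u(x,y)$ by $\phi(u,ty)=tx$, that is, $u=\eta(tx,ty)$. Then
\begin{equation}\label{formulas}
\psi_v=(u,ty),\qquad\psi_c=(tx,u),\qquad \phi_1=t^{-1}\phi(\phi(tx,u),tx),
\end{equation}
and
\begin{equation}\label{conj}
F\circ\psi_v=\psi_c,\qquad F\circ\psi_c=\psi_v\circ F_1 .
\end{equation}
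Since $\det DH=\di_x\phi$, the chain rule gives the \emph{product formula} for $j_1=\det DF_1$:
\begin{equation}\label{product}
j_1=(j\circ\psi_v)\,(j\circ\psi_c)\,\frac{\di_x\phi\circ F\circ\psi_c}{\di_x\phi\circ\psi_v}.
\end{equation}

If $R$ can be applied indefinitely, $F$ is \emph{infinitely renormalizable}. We then write $F_n=R^nF=(\phi_n,x)$ and $f_n=\phi_n(\cdot,0)$, and we let $j_n,t_n,\psi^n_v,\psi^n_c$ be the objects attached to $F_n$.

Fix $r_0>0$ and a compact family $\KK\subset\AAA_{V(r_0)}$ of unimodal maps. Let $\II(\KK,\bar\eps)$ be the set of infinitely renormalizable maps $(f-\eps,x)$ with $f\in\KK$ and $\|\eps\|_{W(r_0)}\le\bar\eps$. The class $\II_\Omega(\bar\eps)$ of \cite{CLM} is contained in such a set: take $W(r_0)\Subset\Omega$, and let $\KK$ be the closure of the normal family of unimodal maps used there.\footnote{Should the first interval $J$ protrude from $I$ by $O(\bar\eps)$, one first conjugates $F$ by a dilation $O(\bar\eps)$-close to the identity. This only changes $r_0$ slightly and $\bar\eps$ by a bounded factor.}

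\subsection{The one-dimensional limit}

\begin{lem}\label{limit}
Let $F^{(i)}=(\phi^{(i)},x)$ be infinitely renormalizable, and let $\phi^{(i)}(x,y)\to f(x)$ uniformly on $W(s)$, where $f$ is unimodal. Then $f$ is infinitely renormalizable. If $V(s')$ fits into $V(s)$ for $f$, then
$$
\psi^{(i)}_v\to(gx,ty),\qquad\psi^{(i)}_c\to(tx,gx),\qquad\phi_1^{(i)}\to\RR f
$$
uniformly on $W(s')$. For large $i$, (\ref{conj}) holds at every $z$ such that $z$ and $F^{(i)}_1z$ lie in $W(s')$.
\end{lem}

\begin{proof}
For small $\delta>0$ we have $f(1+\delta)<-1$. So $\eta^{(i)}$ omits the value $1+\delta$ for large $i$, and (R1) gives $\eta^{(i)}\le1+o(1)$. By (R2), $\phi^{(i)}(x,\eta^{(i)})$ is itself a value of $\eta^{(i)}$. Hence $\gamma^{(i)}=f^2+o(1)$ on $J^{(i)}\times I$.

Let $J=[p,q]$ be a limit of the intervals $J^{(i)}$. Conditions (R1)--(R3) pass to the limit and give
$$
c\in J,\qquad f(J)\subset[q,1],\qquad f^2(J)\subset J,\qquad p=\min_J f^2=-1,\qquad q=f^2(p).
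$$
Thus $J=[c_2,c_4]$ and (\ref{ren1}) holds. In particular $f'\ne0$ on $f(J)$. So $\eta^{(i)}$ extends to a fixed neighborhood of $J\times I$ and converges there to the decreasing branch of $f^{-1}$.

Suppose that $J=\{c\}$. As $(f^2)'(c)=0$, we get $D\phi_1^{(i)}\to0$ on $[-2,2]^2$. But $F^{(i)}_1$ has an orbit of period two there, that is, points $x\ne x'$ with $\phi_1^{(i)}(x,x')=x'$ and $\phi_1^{(i)}(x',x)=x$. This is impossible for large $i$. Hence $f$ is renormalizable and $t^{(i)}\to t$.

Now let $D$ be as in the definition of fitting. For large $i$, the maps $\phi^{(i)}(\cdot,y)$ are univalent on any given compact subset of $D$. So the equation $\phi^{(i)}(u,t^{(i)}y)=t^{(i)}x$ has a unique solution there, and it tends to $g(x)$ on $W(s')$. The convergence statements follow from (\ref{formulas}), and (\ref{conj}) follows from this uniqueness. Finally, the same argument applies to $F_1^{(i)}$ and $\RR f$, and so on.
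\end{proof}

\section{Convergence to the fixed point}

Near $f_*$, the maps $f_n$ form an orbit of $\RR$ up to rapidly decreasing errors. Infinite renormalizability keeps this approximate orbit near $f_*$, and hyperbolicity then makes it converge.

For a map $F$ holomorphic on $W$, put $f=\phi(\cdot,0)$ and $e=\|\phi-f\|_W$. Define $e_n$ in the same way for $F_n$. Let
$$
F_*=(f_*x,x),\qquad\psi_v^*=(g_*x,t_*y),\qquad\psi_c^*=(t_*x,g_*x).
$$

\begin{lem}\label{local}
Let $F$ be infinitely renormalizable, with $d=\|\phi-f_*\|_W$ sufficiently small. Then, with universal constants:
\begin{enumerate}
\item $\psi_v,\psi_c,F_1$ are $O(d)$-close to $\psi_v^*,\psi_c^*,F_*$ on $W(6r/5)$;
\item $\|f_1-\RR f\|_V=O(e)$;
\item $e_1=O(e^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{limit} and (\ref{growth}), the three maps in (1) are close to their limits on $W(6r/5)$. Moreover, (\ref{formulas}) and (\ref{product}) involve $\phi$ only on a fixed compact subset of $W$, where the Cauchy estimates apply.

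We have $\gamma=f^2+O(e)$. Since $J$ is close to $J_*$, the minimum of $f^2$ on $J$ is attained at the critical point $c$ of $f$. So (R3) gives $p=f^2(c)+O(e)$ and $q=f^4(c)+O(e)$. Thus $t$ is $O(e)$-close to the affine map used in $\RR f$. Now (1) and (2) follow from (\ref{formulas}) and the Implicit Function Theorem.

In (\ref{product}) the first two factors are $O(e)$ and the last one is bounded. Integrating in $y$ gives (3).
\end{proof}

\begin{thm}\label{convergence}
Given $\KK$, there is $\bar\eps>0$ such that every $F\in\II(\KK,\bar\eps)$ satisfies
$$
\|\phi_n-f_*\|_W=O(\rho^n)\quad\text{for large }n.
$$
Moreover, there are domains $W_n=W(r_n)$, equal to $W$ for large $n$, such that $F_n$ is holomorphic on $W_n$ and $\psi_v^n,\psi^n_c$ map $W_{n+1}$ compactly into $W_n$.
\end{thm}

\begin{proof}
Let $A=D\RR(f_*)$, and split $h\in\AAA_V$ into its stable and unstable parts. By (U3) there are $\theta<1$ and an equivalent norm $|h|=\max(|h^s|,|h^u|)$ such that
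$$
|Ah^s|\le\theta|h^s|,\qquad |h^u|\le\theta|Ah^u|,\qquad |\RR f-f_*|\le\theta|f-f_*|,
$$
the last for all infinitely renormalizable $f$ near $f_*$. Fix $\nu>0$ with $\theta+\nu<1$. Take $\delta>0$ so small that all of the above applies within distance $\delta$ of $f_*$, and
$$
|\RR(f_*+h)-f_*-Ah|\le\nu|h|\quad\text{for }|h|\le\delta.
$$
Let $\NN_\kappa$ be the set of infinitely renormalizable maps with $|f-f_*|\le\delta$ and $e\le\kappa$. For small $\kappa$, Lemma \ref{local}(3) gives $e_1\le e/2$ on $\NN_\kappa$.

\smallskip
\emph{Step 1: if $\kappa$ is small and $F,F_1\in\NN_\kappa$, then $F_2\in\NN_\kappa$.}
Otherwise there are counterexamples $F^{(i)}$ with $\kappa\to0$ and $|f_2^{(i)}-f_*|>\delta$. The functions $f_1^{(i)}$ are uniformly bounded on $V(6r/5)$, so a subsequence converges in $\AAA_V$ to some $\hat f$ with $|\hat f-f_*|\le\delta$. By Lemma \ref{local}(2), $\hat f$ is a limit of the normalized maps $\RR f^{(i)}$, so it is unimodal. By Lemma \ref{limit} it is infinitely renormalizable. Hence
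$$
|f_2^{(i)}-f_*|\to|\RR\hat f-f_*|\le\theta\delta,
$$
a contradiction. We fix such a $\kappa$.

\smallskip
\emph{Step 2: if $\bar\eps$ is small, then $F_N,F_{N+1}\in\NN_\kappa$ for some $N$, and the domains $W_0,\dots,W_N=W$ exist.}
Otherwise there are counterexamples with $\phi^{(i)}\to f\in\KK$ on $W(r_0)$. By Lemma \ref{limit}, $f$ is infinitely renormalizable, and so $\RR^nf\to f_*$ by (U2). Choose radii $r_n$ such that $V(r_{n+1})$ fits into $V(r_n)$ for $\RR^nf$. By (\ref{growth}) we may take $r_{n+1}=\min(6r_n/5,\,r)$ for large $n$, so eventually $r_n=r$. By Lemma \ref{limit}, for each $n$ we have $\phi_n^{(i)}\to\RR^nf$ on $W_n$, and the branches converge on $W_{n+1}$. So for a large fixed $N$ the claim holds for all large $i$, a contradiction.

\smallskip
\emph{Step 3: the rate.}
By Steps 1 and 2, $F_n\in\NN_\kappa$ for all $n\ge N$. Hence $e_{n+1}\le e_n/2$, and we can take $W_n=W$. By Lemma \ref{local}(2), the differences $h_n=f_n-f_*$ satisfy
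$$
h_{n+1}=Ah_n+E_n,\qquad|E_n|\le\nu|h_n|+Ce_n .
$$
Therefore, for $k>N$,
$$
|h_k^s|\le\theta|h_{k-1}|+|E_{k-1}|,\qquad|h_k^u|\le\theta|h_{k+1}|+|E_k|.
$$
So the numbers $M_n=\sup_{k\ge n}|h_k|\le\delta$ satisfy $M_{n+1}\le(\theta+\nu)M_n+Ce_n$. They decay exponentially at a universal rate.
\end{proof}

From now on, $F\in\II(\KK,\bar\eps)$ with this $\bar\eps$. By (U1), the maps $\psi_v^*,\psi_c^*$ send $B$ into itself and have Lipschitz constant $\si<0.4$ on $W$. So Lemma \ref{local}(1) and the Cauchy estimates give, on $W$ and for large $n$,
\begin{equation}\label{branches}
\|\psi^n_w-\psi^*_w\|_{C^1}=O(\rho^n),\qquad\Lip\psi^n_w\le0.4,\qquad w\in\{v,c\}.
\end{equation}

\section{The critical Cantor set and the average Jacobian}\label{sec-cantor}

Here we construct the attractor and its invariant measure, and show that the mean of $\log|j_n|$ doubles under renormalization.

Identify a sequence $w=(w_0,w_1,\dots)\in\{v,c\}^{\infty}$ with the dyadic integer $\sum w_k2^k$, where $v=0$ and $c=1$. By (\ref{branches}), the limit
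$$
z_n(w)=\lim_{k\to\infty}\psi^n_{w_0}\circ\psi^{n+1}_{w_1}\circ\dots\circ\psi^{n+k}_{w_k}(z)
$$
exists, is independent of $z\in W$, and depends continuously on $w$. It is a real point, and
\begin{equation}\label{coding}
z_n(2w)=\psi_v^n(z_{n+1}(w)),\qquad z_n(2w+1)=\psi_c^n(z_{n+1}(w)).
\end{equation}
By (\ref{conj}) and (\ref{coding}),
$$
F_n(z_n(w))=z_n(w+1).
$$
This follows by induction on the position of the first $v$ in $w$, and by continuity for $w=ccc\dots$

The image $\OO_n$ of $z_n$ is the \emph{critical Cantor set} of $F_n$, and $\tau_n=z_n(0)$ is its \emph{tip}. We write $\OO=\OO_0$ and $\tau=\tau_0$. (The coding is in fact injective, but we will not need this.) Being a factor of the adding machine, $F_n|\OO_n$ has a unique invariant probability measure $\mu_n$, the image of the Haar measure. By (\ref{coding}),
\begin{equation}\label{measure}
\mu_n=\tfrac12(\psi_v^n)_*\mu_{n+1}+\tfrac12(\psi_c^n)_*\mu_{n+1}.
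\end{equation}
The \emph{average Jacobian} of $F$ is
$$
b=\exp\int\log|j|\,d\mu_0 .
$$

\begin{lem}\label{mean}
If $j$ has no zeros on $\OO$, then $j_n$ has no zeros on $\OO_n$, and
$$
\int\log|j_n|\,d\mu_n=2^n\log b .
$$
\end{lem}

\begin{proof}
On $\OO_{n+1}$, the last factor in the product formula (\ref{product}) equals $(\chi\circ F_{n+1})/\chi$, where $\chi=\di_x\phi_n\circ\psi^n_v$ has no zeros. This gives the first claim by induction. The logarithm of the modulus of that factor has zero mean with respect to $\mu_{n+1}$. So (\ref{product}) and (\ref{measure}) give $\int\log|j_{n+1}|\,d\mu_{n+1}=2\int\log|j_n|\,d\mu_n$.
\end{proof}

\section{Universality around the tip}\label{sec-univ}

We show that the Jacobian of $R^nF$ is asymptotically constant when it is measured with the right area form. Formula (\ref{law}) is a restatement of this fact.

\subsection{The universal area form}
The map $g_*$ is a contraction of $V$ fixing $1$. Its derivative has no zeros and is positive on $I$. Therefore
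$$
\om(x)=\prod_{k\ge0}\frac{g_*'(g_*^k(x))}{g_*'(1)}
$$
is holomorphic and bounded away from $0$ and $\infty$ on $V$. It is positive at real points, and
\begin{equation}\label{eigen}
\om(g_*x)\,g_*'(x)=g_*'(1)\,\om(x).
\end{equation}
The universal function is
$$
a(x)=\frac{\om(x)}{\om(f_*x)} .
$$
It is analytic and positive on $I$. Since $\om$ is the derivative of the linearizing coordinate of $g_*$, this is the function $a$ of \cite{CLM}.

For a map $\Phi=(\Phi_1,\Phi_2)$, let
$$
\Jac_\om\Phi(x,y)=\det D\Phi(x,y)\,\frac{\om(\Phi_1(x,y))}{\om(x)}
$$
be its Jacobian with respect to the form $\om(x)\,dx\wedge dy$. It obeys the chain rule. By (\ref{eigen}), $\Jac_\om\psi_v^*$ is the non-zero \emph{constant} $g_*'(1)\,t_*'$.

Fix a closed domain $W'=\overline{W(r')}\subset W$ so small that $F_*(W')\subset W$. For large $n$ we have $F_n(W')\subset W$. By (\ref{branches}), both branches then map $W'$ into itself, so $\OO_n\subset W'$.

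\subsection{Universality}

\begin{thm}[Universality]\label{universality}
Let $F\in\II(\KK,\bar\eps)$, with $\bar\eps$ sufficiently small. Assume that $\det DF$ has no zeros on $\OO$ (as when $F$ is a diffeomorphism), or that it vanishes identically. Then on $B$,
$$
R^nF(x,y)=\bigl(f_n(x)-b^{2^n}a(x)\,y\,(1+O(\rho^n)),\ x\bigr),
$$
where $f_n\to f_*$ exponentially fast. For large $n$ this holds on the complex neighborhood $W'$ of $B$, together with
\begin{equation}\label{jac}
j_n(x,y)=b^{2^n}a(x)\,(1+O(\rho^n)).
\end{equation}
\end{thm}

\begin{proof}
The convergence $f_n\to f_*$ is Theorem \ref{convergence}. If $j\equiv0$, then $b=0$ and $j_n\equiv0$ by (\ref{product}), and we are done. So let $j\neq0$ on $\OO$. Then $b>0$, and any finite number of levels $n$ can be absorbed into the implied constant.

Fix a large $m$. By Lemma \ref{mean}, $j_m\ne0$ near $\OO_m$. For $n$ large, every composition of branches from level $n$ to level $m$ maps $W'$ into that neighborhood. So $j_n\ne0$ on $W'$, by repeated use of (\ref{product}). Then $j_n$ has constant sign at the real points of $W'$, and (\ref{product}) shows that $j_{n+1}>0$ there. Hence for large $n$ the functions
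$$
\ell_n=\log\Jac_\om F_n\quad\text{on }W',\qquad
\xi_n=\log\frac{\Jac_\om\psi_v^n}{\Jac_\om\psi_v^*}\quad\text{on }W
$$
are well defined, holomorphic, and real at real points. By (\ref{branches}), $\xi_n=O(\rho^n)$ on $W$.

Apply the chain rule to $\psi^n_v\circ F_{n+1}=F_n^2\circ\psi^n_v$. The constant $\Jac_\om\psi_v^*$ cancels, and we get
\begin{equation}\label{recursion}
\ell_{n+1}=\ell_n\circ\psi_v^n+\ell_n\circ\psi^n_c+(\xi_n-\xi_n\circ F_{n+1}).
\end{equation}
The last term is $O(\rho^n)$ on a fixed neighborhood of $W'$. By the Cauchy estimates, its Lipschitz constant on $W'$ is $O(\rho^n)$ too. So by (\ref{branches}),
$$
\Lip\ell_{n+1}\le0.8\,\Lip\ell_n+O(\rho^n).
$$
As $\rho>0.8$, it follows that $\Lip\ell_n=O(\rho^n)$ on $W'$.

On the other hand, the invariance of $\mu_n$ and Lemma \ref{mean} give
$$
\int\ell_n\,d\mu_n=\int\log j_n\,d\mu_n=2^n\log b .
$$
Hence $\ell_n=2^n\log b+O(\rho^n)$ throughout $W'$. Therefore
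$$
j_n(x,y)=e^{\ell_n(x,y)}\,\frac{\om(x)}{\om(\phi_n(x,y))}=b^{2^n}a(x)\,(1+O(\rho^n)),
$$
which is (\ref{jac}). It remains to integrate: $\phi_n(x,y)=f_n(x)-\int_0^yj_n(x,y')\,dy'$.
\end{proof}

\section{Non-rigidity of the critical Cantor set}\label{sec-nonrigid}

The average Jacobian obstructs smooth conjugacy between two critical Cantor sets. To see this it is enough to follow the slope of one chord from level to level. Note that $b<1$, by (\ref{jac}) and Theorem \ref{convergence}.

\begin{thm}\label{nonrigid}
Let $F$ and $\tilde F$ be as in Theorem \ref{universality}, with average Jacobians $b>\tilde b\ge0$. Let $h\colon\tilde\OO\to\OO$ be a conjugacy with $h(\tilde\tau)=\tau$. If $h$ is $\alpha$-H\"older, then
$$
\alpha\le\frac12\Bigl(1+\frac{\log b}{\log\tilde b}\Bigr),
$$
where the right-hand side is $1/2$ when $\tilde b=0$.
\end{thm}

\begin{proof}
The fixed point of $\psi_v^*$ is $(1,c_*)$, so $\tau_n=(1,c_*)+O(\rho^n)$ by (\ref{branches}). Differentiating $t_*\circ f_*=f_*^2\circ t_*$ twice at $c_*$ gives $f_*'(1)=-1/\si$.

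Fix $\beta\in(\tilde b,b)$. For large $k$, choose $m$ with $\si^m\asymp\beta^{2^k}$. For $k\le n\le k+m$, consider the points $\tau_n$ and $\tau_n'=z_n(2^{k+m-n})$. The branch $\psi^n_v$ maps the pair of level $n+1$ to the pair of level $n$. Write
$$
\tau'_n-\tau_n=(X_n,Y_n),\qquad S_n=X_n/Y_n .
$$
At level $k+m$ the two points are close to $(1,c_*)$ and $(-1,1)$. So $|Y_{k+m}|\asymp1$ and $S_{k+m}=O(1)$.

By (\ref{formulas}), $Y_n=t_n'Y_{n+1}$ and $\phi_n(\tau_n')-\phi_n(\tau_n)=t_n'X_{n+1}$. The first relation gives $|Y_k|\asymp\si^m$. By the Mean Value Theorem, the second reads $d_nX_n-j_n(\zeta_n)Y_n=t'_nX_{n+1}$, where $\zeta_n\in[\tau_n,\tau_n']$ and $d_n=\di_x\phi_n(\zeta_n)$. Dividing by $Y_n$, we obtain
$$
S_n=\frac{S_{n+1}+j_n(\zeta_n)}{d_n}.
$$
Here $|d_n|>1$ by (U1), and $d_n=-1/\si+O(\rho^n+0.4^{k+m-n})$. So $|d_k\cdots d_{k+m-1}|\asymp\si^{-m}$. Iterating the recursion and using (\ref{jac}), we get
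$$
S_k=\frac{j_k(\zeta_k)}{d_k}+O(b^{2^{k+1}})+O(\beta^{2^k}).
$$
The same holds for $\tilde F$, with $\tilde b$ in place of $b$. Since $\tilde b<\beta<b$, we have $|S_k|\asymp b^{2^k}$ and $\tilde S_k=O(\beta^{2^k})$.

Now apply $F_k$. The images of $\tau_k$ and $\tau'_k$ differ by $(d_kX_k-j_k(\zeta_k)Y_k,\ X_k)$. For $F$, the vertical component has size $\asymp(\beta b)^{2^k}$. For $\tilde F$, both components are $O(\beta^{2^{k+1}})$.

Finally, apply $\psi_v^0\circ\dots\circ\psi_v^{k-1}$. This map has a bounded Lipschitz constant, and it multiplies vertical distances by $|t_0'\cdots t_{k-1}'|\asymp\si^k$. The resulting points are the iterates of the tip of orders $2^k$ and $2^k+2^{k+m}$, so $h$ carries the pair for $\tilde F$ to the pair for $F$. The H\"older condition gives
$$
\si^k(\beta b)^{2^k}\le C\beta^{\alpha2^{k+1}} .
$$
Letting $k\to\infty$, we get $\alpha\le\frac12(1+\log b/\log\beta)$. Now let $\beta$ decrease to $\tilde b$.
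\end{proof}

\section{List of special notations}

\begin{itemize}
\item[] $f_*,\ \si,\ g_*,\ t_*$: the unimodal fixed point, its scaling factor and its two branches, \S3.1
\item[] $\RR,\ R$: the unimodal and H\'enon renormalization operators, \S3.1, \S3.2
\item[] $F_n=(\phi_n,x),\ f_n,\ j_n$: $R^nF$, its section at $y=0$, and its Jacobian, \S3.2
\item[] $\psi^n_v,\ \psi^n_c$: the branches from level $n+1$ to level $n$, \S3.2
\item[] $\OO_n,\ \tau_n,\ \mu_n,\ b$: the Cantor set, tip, invariant measure and average Jacobian, \S5
\item[] $\om,\ a$: the universal density and the universal function, \S6.1
\end{itemize}

\end{document}
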